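\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{step}{Step}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Extension of cohomology classes in non K\"ahler manifolds]
{An extension theorem for cohomology classes\\ in non K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the extension theorem of Cao, Demailly and Matsumura does not
require a K\"ahler metric on the ambient holomorphically convex manifold. It
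is enough that the compact analytic subsets, with their reduced structure, be
K\"ahler, even in a weak cohomological sense. The result holds in all degrees
and for weights with arbitrary singularities. For holomorphic sections, a
symplectic form taming the complex structure is also sufficient.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Our aim is to remove the K\"ahler assumption on the ambient manifold from the
extension theorem of Cao, Demailly and Matsumura \cite{CDM17}. That theorem
extends cohomology classes from the subspace defined by the multiplier ideal
sheaf of a function $\psi$ with neat analytic singularities, in a
holomorphically convex K\"ahler manifold $X$. Zhou and Zhu \cite{ZZ22} later
allowed $\psi$ to have arbitrary singularities; see \cite{Cha26,QZZ26} for
recent developments, again in the K\"ahler setting. The conclusion is local
over the base of the Remmert reduction $\pi:X\to S$, so one may ask whether a
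hypothesis on the fibres of $\pi$ would suffice. The difference is
substantial: a family of complex tori over a disc need not be K\"ahler near
any of its fibres. Even for smooth families, the difficulty of solving $\dbar$
on such a total space was recently pointed out in \cite[\S1.1]{CRW26}.

Throughout, $X$ is a complex manifold of dimension $n$, and
$dd^c=i\partial\dbar$. A singular hermitian metric $h$ on a line bundle $E$
has quasi-psh local weights $\varphi$, and its curvature is
$\Theta_{E,h}=dd^c\varphi$. The multiplier ideal sheaf $\cI(h)$ consists of
the holomorphic germs $f$ such that $|f|^2e^{-\varphi}$ is locally integrable.

We call a compact analytic subset $F\subset X$ \emph{cohomologically K\"ahler}
if there is a class $a\in H^2(F,\mathbb R)$ with the following property: for
every irreducible analytic subset $V\subset F$ of positive dimension, the
pull-back of $a$ to a desingularization of $V$ is represented by a K\"ahler
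current. The choice of desingularization is irrelevant, since classes of
K\"ahler currents are preserved by pull-back and push-forward under
modifications. The condition involves only the reduced space $F$ and passes to
analytic subsets. It holds if $F$ is a K\"ahler space, and more generally if
some class on $F$ restricts to a K\"ahler class on each irreducible component
(see Section~\ref{sec-forms}). We can now state the main theorem.

\begin{thm}\label{main}
Let $X$ be a holomorphically convex complex manifold such that the fibres of
its Remmert reduction are cohomologically K\"ahler. Let $E$ be a holomorphic
line bundle on $X$ with a singular hermitian metric $h$, and let
$\psi\in L^1_{\rm loc}(X)$ be locally bounded above. Assume that, for some
continuous function $\delta>0$,
\begin{equation}\label{curv}
\Theta_{E,h}+dd^c\psi\ge0\qquad\text{and}\qquad
\Theta_{E,h}+(1+\delta)\,dd^c\psi\ge0
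\end{equation}
as currents. Then for all $q\ge0$ the natural map
\[
H^q(X,K_X\otimes E\otimes\cI(he^{-\psi}))\to H^q(X,K_X\otimes E\otimes\cI(h))
\]
is injective. Equivalently, for all $q\ge0$ the restriction map
\begin{equation}\label{surj}
H^q(X,K_X\otimes E\otimes\cI(h))\to
H^q(X,K_X\otimes E\otimes\cI(h)/\cI(he^{-\psi}))
\end{equation}
is surjective.
\end{thm}

When $X$ is K\"ahler, one recovers \cite[Theorem 1.1]{CDM17} and
\cite[Theorem 1.1]{ZZ22}. The fibres may be singular and reducible, and
nothing is assumed about their infinitesimal neighbourhoods.

We in fact prove a statement about a single fibre. Write a real $2$-form as
$\Omega=\omega+\sigma+\overline\sigma$, with $\omega$ of type $(1,1)$ and
$\sigma$ of type $(2,0)$. One says that $\Omega$ is \emph{taming} if
$\omega>0$. We say that it is \emph{$\eps$-pinched} if moreover
\[
|\sigma(\xi,\xi')|<\eps\,|\xi|_\omega|\xi'|_\omega
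\qquad\text{for all non zero $\xi,\xi'\in T^{1,0}_{X,x}$,}
\]
at every point $x$ under consideration.

\begin{thm}\label{relative}
There is a constant $\eps_n>0$, depending only on $n$, with the following
property. Let $\pi:X\to S$ be a proper holomorphic map to a complex space, let
$s\in S$, and put $F=\pi^{-1}(s)$. Let $E$, $h$, $\psi$ be as in
Theorem~\ref{main}. Then
\[
R^q\pi_*(K_X\otimes E\otimes\cI(he^{-\psi}))_s\to
R^q\pi_*(K_X\otimes E\otimes\cI(h))_s
\]
is injective in each of the following cases\/{\rm:}
\begin{itemize}
\item[(a)] $F$ is cohomologically K\"ahler\/{\rm;}
\item[(b)] a neighbourhood of $F$ carries a closed $\eps_n$-pinched
form\/{\rm;}
\item[(c)] a neighbourhood of $F$ carries a closed taming form, and $q=1$.
\end{itemize}
\end{thm}

If $S$ is Stein, then $H^q(X,\mathcal F)=H^0(S,R^q\pi_*\mathcal F)$ for every
coherent sheaf $\mathcal F$. Hence (a) implies Theorem~\ref{main}. Likewise,
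(c) shows that \eqref{surj} is surjective for $q=0$ on every holomorphically
convex manifold tamed by a symplectic form.

The next consequence is due to Koll\'ar \cite{Kol86}, Takegoshi \cite{Tak95}
and Matsumura \cite[Corollary 1.5]{Mat22}, in increasing generality, when the
morphism is projective or K\"ahler.

\begin{corollary}\label{torsion}
Let $\pi:X\to S$ be proper and surjective, with $X$ connected and $S$ reduced.
Suppose that $\Theta_{E,h}\ge0$ and that $\pi^{-1}(s)$ is cohomologically
K\"ahler. Then $R^q\pi_*(K_X\otimes E\otimes\cI(h))_s$ is torsion free for all
$q$, and vanishes for $q>\dim X-\dim S$.
\end{corollary}

\begin{proof}
Let $g\in\mathcal O_{S,s}$ be a non zero divisor, and take
$\psi=\log|\pi^*g|^2$ near the fibre. Then
$\cI(he^{-\psi})=\pi^*g\cdot\cI(h)$, so Theorem~\ref{relative} says that
multiplication by $g$ is injective on the stalk. For $q>\dim X-\dim S$ the
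direct image is a torsion sheaf.
\end{proof}

\begin{remark}
Let $\pi:Z\to\mathbb P^1$ be the twistor family of a flat $4$-torus.
Theorem~\ref{main} applies to $X=\pi^{-1}(\Delta)$ for every disc $\Delta$.
This manifold is not K\"ahler. Indeed, a real class on the torus which is of
type $(1,1)$ on all fibres over $\Delta$ is anti-self-dual, so its square is
not positive.

On $Z$ itself the conclusion fails. We have $K_Z=\pi^*\mathcal O(-4)$. Take
$E=\pi^*\mathcal O(2)$ with the Fubini-Study metric,
$\psi=\pi^*\log\frac{|z|^2}{1+|z|^2}$ and $\delta=1$. Then \eqref{curv} holds,
but for $q=0$ the map \eqref{surj} is $0\to\mathbb C$. Thus the hypothesis on
the fibres in Theorem~\ref{main} cannot be omitted, even when one extends from
a K\"ahler submanifold.
\end{remark}

As in \cite{CDM17}, we solve a $\dbar$-equation up to a small error and then
use the fact that the cohomology is Hausdorff. The new ingredient is an $L^2$
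estimate for non K\"ahler metrics in which the torsion does not appear.

To state it, let $L$ be a line bundle with a smooth metric. Let $D=D'+\dbar$
be its Chern connection, $\Theta=iD^2$ its curvature, and $\{\cdot,\cdot\}$
the sesquilinear wedge product of $L$-valued forms. If
$\Gamma=i\sum a_j\wedge\overline a_j$ is a semi-positive $(1,1)$-form and
$\beta$ is an $L$-valued $(p,0)$-form, we put
\[
|\beta|^2_\Gamma=\sum|a_j\wedge\beta|^2,\qquad
\|\beta\|_\Gamma^2=\int|\beta|_\Gamma^2\,dV_\omega .
\]
These quantities depend linearly on $\Gamma$. A \emph{test form} is a smooth
$L$-valued form with compact support.

\begin{proposition}\label{L2}
There is $\eps_n>0$ such that the following holds. Let
$\Omega=\omega+\sigma+\overline\sigma$ be a closed taming form on an
$n$-dimensional complex manifold $M$. Assume that $\omega$ is complete and
that $|\sigma|_\omega$ and $|d\omega|_\omega$ are bounded. Let $L\to M$ be a
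smooth hermitian line bundle with $\Gamma:=\Theta+\kappa\omega\ge0$ for some
constant $\kappa>0$. Let $1\le q\le n$, and assume that $\Omega$ is
$2\eps_n$-pinched or that $q=1$.

Let $u$ be a $\dbar$-closed $L$-valued $(n,q)$-form in $L^2$ such that
\begin{equation}\label{hyp}
\Big|\int_M\{u,\beta\}\Big|\le
A_1\|\beta\|+A_2\big(\|D'\beta\|+\|\beta\|_\Gamma\big)
\end{equation}
for all test forms $\beta$ of type $(n-q,0)$. Then $u=\dbar x+y$ with
\[
\|x\|\le CA_2,\qquad \|y\|\le C(A_1+\sqrt\kappa\,A_2),
\]
where $C$ depends only on $n$ and on an upper bound for $|\sigma|_\omega$.
\end{proposition}

The second ingredient reduces case (a) of Theorem~\ref{relative} to case (b).

\begin{proposition}\label{forms}
Let $F\subset X$ be a cohomologically K\"ahler compact analytic subset. For
every $\eps>0$, some neighbourhood of $F$ carries a closed $\eps$-pinched
form.
\end{proposition}

These propositions are proved in Sections~\ref{sec-L2} and~\ref{sec-forms}. We
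also need two known facts, neither of which uses a K\"ahler metric.

\begin{lemma}[{\cite[\S1]{CDM17}}]\label{hausdorff}
The cohomology groups of a coherent sheaf on a holomorphically convex space
are Hausdorff.
\end{lemma}

If $H$ is a singular metric on $E$, the sheaf $K_X\otimes E\otimes\cI(H)$ has
a fine Fr\'echet resolution by the $(n,\bullet)$-forms $w$ such that $w$ and
$\dbar w$ are locally $L^2$ with respect to $H$. This resolution induces the
same topology on cohomology as \v Cech cochains do. So the lemma says that a
closed form which is an $L^2_{\rm loc}$ limit of exact forms is exact.

\begin{lemma}[{\cite[Theorem 2.2.1]{DPS01}}]\label{approx}
Let $\omega$ be a hermitian metric on $X$, let $U\Subset X$, and let $\phi$ be
a psh weight on a line bundle. Fix $m>0$. On a neighbourhood of $\overline U$
there are quasi-psh weights $\phi_k$, $k\ge1$, decreasing to $\phi$ and smooth
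outside nowhere dense analytic sets, such that $e^{-m\phi}-e^{-m\phi_k}$ is
locally integrable and $dd^c\phi_k\ge-\kappa_k\omega$, where $\kappa_k>0$ and
$\kappa_k\to0$.
\end{lemma}

This is the equisingular approximation theorem applied to $m\phi/2$. It is
stated in \cite{DPS01} for compact hermitian manifolds. Its proof glues local
Bergman kernels and applies equally over relatively compact subsets; see
\cite[\S2.4]{Mat22}.

\section{Proof of the extension theorem}

We prove Theorem~\ref{relative}, assuming Propositions~\ref{L2}
and~\ref{forms}. We may suppose that $1\le q\le n$ and that we are in case (b)
or (c). Let $\Omega=\omega+\sigma+\overline\sigma$ be the given form. After
shrinking $S$ and subtracting a constant from $\psi$, we may assume that
$\Omega$ is defined on $X$ and that $\psi\le0$. Taking a convex combination of
the inequalities \eqref{curv}, we may also assume that $\delta$ is constant.

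\begin{step}[Choice of representatives]
Take an element of the kernel. After shrinking $S$ again, it is given on a
Stein covering by a \v Cech cocycle $c$ of $K_X\otimes E\otimes
\cI(he^{-\psi})$, which is the coboundary of a cochain $c'$ of
$K_X\otimes E\otimes\cI(h)$. Let $(\rho_i)$ be a subordinate partition of
unity. The map
\[
c\longmapsto\sum\rho_{i_0}\,\dbar\rho_{i_1}\wedge\dots\wedge\dbar\rho_{i_q}
\wedge c_{i_0\dots i_q}
\]
and its analogue in degree $q-1$ turn $c$ and $c'$ into smooth forms $u$ and
$v$ with $u=\dbar v$. The form $u$ represents our class and is locally $L^2$
for $he^{-\psi}$. The coefficients of $v$ lie in
$\mathcal C^\infty\cdot\cI(h)$.

Let $U\Subset X$ be the inverse image of a small ball centred at $s$, in a
local embedding of $S$. Then $U$ is holomorphically convex and has a smooth
psh exhaustion function $\rho\ge0$. We shall show that the class of $u$
vanishes on $U$. By the strong openness theorem \cite{GZ15}, each germ in
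$\cI(e^{-\varphi})$ lies in $\cI(e^{-r\varphi})$ for some $r>1$. Hence
\begin{equation}\label{open}
|v|^2_\omega e^{-\varphi}\in L^r(U)\qquad\text{for some }r>1 .
\end{equation}
\end{step}

\begin{step}[Regularization of the weights]
By \eqref{curv}, the weights $\varphi_0=\varphi+\psi$ and
$\varphi_1=\varphi+(1+\delta)\psi$ agree almost everywhere with psh weights.
Put
\[
\Phi=\log(e^{\varphi_0}+e^{\varphi_1}),\qquad\text{so that}\quad
\varphi_0\le\Phi\le\varphi_0+\log2 .
\]
Following an idea of \cite{ZZ22}, we regularize both $\varphi_0$ and
$\varphi_1$. Let $\varphi_{0,k}$ and $\varphi_{1,k}$ be given by
Lemma~\ref{approx} with $m=r/((r-1)\delta)$. They are smooth outside an
analytic set $Z_k$. Put
\[
\Phi_k=\log(e^{\varphi_{0,k}}+e^{\varphi_{1,k}}),\qquad
\tau_k=\varphi_{1,k}-\varphi_{0,k}.
\]
Then $\Phi_k$ decreases to $\Phi$, and $\tau_k\to\delta\psi$ almost
everywhere. On $U\setminus Z_k$ we have
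\begin{equation}\label{curvk}
dd^c\Phi_k+\kappa_k\omega\ge
\frac{e^{\tau_k}}{(1+e^{\tau_k})^2}\,i\partial\tau_k\wedge\dbar\tau_k .
\end{equation}

Fix $t\le-1$. Since $\varphi_{0,k}\ge\varphi_0$ and
$\varphi_{1,k}\le\varphi_{1,1}$, we have
\[
-\Phi_k+\frac{\tau_k}\delta\le
\frac{\varphi_{1,1}}\delta-\Big(1+\frac1\delta\Big)\varphi_0
=-\varphi+\frac{\varphi_{1,1}-\varphi_1}\delta .
\]
Therefore, for all $k$,
\begin{equation}\label{vbound}
\int_{U\cap\{\tau_k>t\}}|v|_\omega^2e^{-\Phi_k}dV_\omega\le e^{-t/\delta}J,
\qquad
J:=\int_U|v|^2_\omega e^{-\varphi}e^{(\varphi_{1,1}-\varphi_1)/\delta}
dV_\omega .
\end{equation}
The function
$e^{m(\varphi_{1,1}-\varphi_1)}
=1+e^{m\varphi_{1,1}}(e^{-m\varphi_1}-e^{-m\varphi_{1,1}})$
is integrable on $U$. Thus $J<+\infty$ by \eqref{open} and H\"older's
inequality, as in \cite[Lemma 3.3]{CDM17}.
\end{step}

\begin{step}[Approximate solutions]
Fix $k$ and put $M=U\setminus Z_k$. Near $\overline U$, choose a quasi-psh
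function $\ell\le-1$, smooth outside $Z_k$ and with logarithmic poles along
$Z_k$, such that $dd^c\ell\ge-\omega$. The function $\zeta=-\log(-\ell)$
satisfies $\omega+dd^c\zeta\ge d\zeta\wedge d^c\zeta$. For $0<\nu\le1$
consider the closed form
\[
\Omega^{(\nu)}=\Omega+\nu(\Omega+dd^c\zeta+dd^c\rho^2)\qquad\text{on }M .
\]
Its $(1,1)$-part satisfies
$\omega^{(\nu)}\ge\omega+\nu(d\zeta\wedge d^c\zeta+d\rho\wedge d^c\rho)$, so
it is complete. Its $(2,0)$-part is $(1+\nu)\sigma$, and
$d\omega^{(\nu)}=(1+\nu)d\omega$. Both are bounded for $\omega^{(\nu)}$,
uniformly in $k$ and $\nu$. In case (b), $\Omega^{(\nu)}$ is
$2\eps_n$-pinched. We can therefore apply Proposition~\ref{L2} to
$(E,e^{-\Phi_k})$, with $\Gamma=dd^c\Phi_k+\kappa_k\omega^{(\nu)}$.

Let $\theta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $]-\infty,0]$ and to
$1$ on $[1,+\infty[$, with $|\theta'|\le2$. Put $\theta_k=\theta(\tau_k-t)$.
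On $M$ we have
\[
u=(1-\theta_k)u+\dbar(\theta_kv)-\theta'(\tau_k-t)\,\dbar\tau_k\wedge v .
\]
Pair this identity with a test form $\beta$. The second term contributes
$\pm\int\{\theta_kv,D'\beta\}$, and the third contributes
$\pm\int\theta'(\tau_k-t)\{v,\partial\tau_k\wedge\beta\}$. By \eqref{curvk},
\[
|\partial\tau_k\wedge\beta|^2\le4e^{-t}|\beta|_\Gamma^2
\qquad\text{on }\{t<\tau_k<t+1\}.
\]
The $L^2$ norm of an $(n,\bullet)$-form does not increase when $\omega$ is
replaced by the larger metric $\omega^{(\nu)}$. Using \eqref{vbound}, we
obtain \eqref{hyp} with
\[
A_1^2=\int_{U\cap\{\tau_k<t+1\}}|u|^2_\omega e^{-\Phi}dV_\omega,\qquad
A_2^2=16\,e^{-t-t/\delta}J .
\]
Hence $u=\dbar x+y$ on $M$, with
\begin{equation}\label{xy}
\|x\|\le CA_2,\qquad\|y\|\le C(A_1+\sqrt{\kappa_k}\,A_2)
\end{equation}
in the norms defined by $\omega^{(\nu)}$ and $\Phi_k$. The constant $C$ does
not depend on $t$, $k$ or $\nu$.
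\end{step}

\begin{step}[Passage to the limit]
First let $\nu\to0$. Weak limits in $L^2_{\rm loc}(M)$ give a solution of
$u=\dbar x+y$ satisfying \eqref{xy} for $\omega$ and $\Phi_k$. Since $\Phi_k$
is locally bounded above, $x$ and $y$ are locally $L^2$ on $U$, and the
equation extends across $Z_k$ \cite[Lemme 6.9]{Dem82}.

Next let $k\to+\infty$. The constant $A_2$ is independent of $k$, and
$e^{-\Phi_k}$ increases to $e^{-\Phi}$. By a diagonal extraction of weak
limits and monotone convergence, we get $u=\dbar x_t+y_t$ on $U$, where $x_t$
is $L^2$ for $\Phi$ and
\[
\int_U|y_t|_\omega^2e^{-\Phi}dV_\omega\le C^2\limsup_{k\to+\infty}A_1^2\le
C^2\int_{U\cap\{\delta\psi\le t+1\}}|u|_\omega^2e^{-\Phi}dV_\omega .
\]
The right hand side tends to $0$ as $t\to-\infty$. Since $e^{-\Phi}$ is
comparable to $he^{-\psi}$, Lemma~\ref{hausdorff} shows that the class of $u$
in $H^q(U,K_X\otimes E\otimes\cI(he^{-\psi}))$ is zero. This proves
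Theorem~\ref{relative}.\qed
\end{step}

\section{Proof of the $L^2$ estimate}\label{sec-L2}

We keep the notation of Proposition~\ref{L2}. In this section $C$ denotes
constants of the kind allowed there. For an $L$-valued $(p,0)$-form $\beta$,
put
\[
N(\beta)^2=\|D'\beta\|^2+\kappa\|\beta\|^2,\qquad
\cE(\beta)^2=\|D\beta\|^2+\|\beta\|_\Gamma^2+\kappa\|\beta\|^2 .
\]
Let $H_p$ be the space of $L^2$ forms of type $(p,0)$. Let $W_p\subset H_p$ be
the maximal domain of $D'$, a Hilbert space for the norm $N$. Let
$V_p\subset W_p$ be the closure of the test forms for the norm $\cE$.

We shall use the following density property, which is proved with cut-off
functions and Friedrichs' lemma. Since $\omega$ is complete, test forms are
dense, for the graph norm, in the maximal domain of every first order operator
with smooth coefficients and bounded symbol. In particular they are dense in
$W_p$.

It is enough to prove the following statement for $p=n-q$.
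\begin{itemize}
\item[$(*)$] \emph{For every test form $\beta$ of type $(p,0)$ there is a form
$\wh\beta\in\beta+\overline{D'W_{p-1}}$, which is a limit of test forms for
the norm $N+\|\cdot\|_\Gamma$, such that $\|\wh\beta\|\le C\|\beta\|$ and
$\|\wh\beta\|_\Gamma\le CN(\beta)$.}
\end{itemize}
Indeed, $D'\wh\beta=D'\beta$, and $\int\{u,\beta\}=\int\{u,\wh\beta\}$ because
$\dbar u=0$. Inequality \eqref{hyp} extends to $\wh\beta$ by continuity, so
\[
\Big|\int\{u,\beta\}\Big|\le
C(A_1+\sqrt\kappa A_2)\|\beta\|+CA_2\|D'\beta\| .
\]
The Hahn-Banach theorem then provides $x$ and $y$.

\subsection*{Two formulas}
We work with $(p,0)$-forms in the spirit of Siu's
$\partial\dbar$-Bochner-Kodaira method \cite{Siu82}, as presented by
Berndtsson \cite{Ber10}. The difference is that we integrate against powers of
the closed form $\Omega$. Put $\Omega_k=\Omega^k/k!$, $\omega_k=\omega^k/k!$
and $c_p=i^{p^2}$; the last constant depends only on the parity of $p$.

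For test forms of appropriate degrees, with $\beta$ of degree $p$, Stokes'
theorem gives
\begin{align}
\int\{D\beta,\gamma\}\wedge\Omega_k
&=(-1)^{p+1}\int\{\beta,D\gamma\}\wedge\Omega_k,\label{stokes1}\\
c_{p+1}\int\{D\beta,D\eta\}\wedge\Omega_k
&=c_p\int\Theta\wedge\{\beta,\eta\}\wedge\Omega_k .\label{stokes2}
\end{align}
Since $\Theta=\Gamma-\kappa\omega$, both formulas extend by continuity to
forms in the spaces $V_\bullet$.

Let $\Lambda$ be the adjoint of $\omega\wedge\cdot$. If $\beta$, $\xi$ and
$\gamma$ have types $(p,0)$, $(p,1)$ and $(p-1,0)$, then pointwise
\begin{equation}\label{HR}
\begin{aligned}
c_p\{\beta,\beta\}\wedge\omega_{n-p}&=|\beta|^2dV,\\
c_p\,\Gamma\wedge\{\beta,\beta\}\wedge\omega_{n-p-1}&=|\beta|_\Gamma^2\,dV,\\
c_{p+1}\{\xi,\xi\}\wedge\omega_{n-p-1}&=(|\Lambda\xi|^2-|\xi|^2)\,dV,\\
c_{p+1}\{\xi,\gamma\}\wedge\omega_{n-p}&=\langle\Lambda\xi,\gamma\rangle\,dV .
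\end{aligned}
\end{equation}
These are the Hodge-Riemann relations. For the last two, write $\xi$ as the
sum of a primitive form and a multiple of $\omega$. In particular
$|\xi\wedge\omega_{n-p}|=|\Lambda\xi|$.

\subsection*{The case of a pinched form}
Assume that $\Omega$ is $\eps$-pinched, with $\eps\le1$. Then
$\Omega_k=\omega_k+O(\eps)$. We shall decrease $\eps$ finitely many times,
depending only on $n$.

For $0\le p\le n-1$ and $q=n-p$, let $G$ and $G'$ be the components of
$\Omega_q$ of types $(q,q)$ and $(q-1,q+1)$. Since $\partial\sigma=0$ and
$\dbar\sigma=-\partial\omega$, the forms $dG$ and $dG'$ are bounded. For a
$(p,0)$-form $\beta$, put
\[
T\beta=\dbar\beta\wedge G .
\]
If $\beta$ is a test form, \eqref{stokes2} and \eqref{HR} give
\[
\|\dbar\beta\|^2+\|\beta\|_\Gamma^2
=\|D'\beta\|^2+\|T\beta\|^2+q\kappa\|\beta\|^2+O(\eps)\,\cE(\beta)^2 .
\]
Hence, for small $\eps$,
\begin{equation}\label{bochner}
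\cE(\beta)\le C\big(N(\beta)+\|T\beta\|\big).
\end{equation}
By the density property for the operator $(D',T)$, every $\beta\in W_p$ with
$T\beta\in L^2$ belongs to $V_p$ and satisfies \eqref{bochner}.

In the K\"ahler case, the term $T\beta$ is removed by projecting $\beta$
orthogonally to the image of $D'$. Here we use an oblique projection instead,
constructed by induction on $p$. The following lemma implies $(*)$.

\begin{lemma}\label{proj}
If $\eps$ is small enough, there are linear maps $K_p:H_p\to W_{p-1}$ for
$0\le p\le n-1$ such that, with $P_p=\mathrm{Id}+D'K_p$,
\begin{itemize}
\item[(i)] $N(K_p\beta)\le C\|\beta\|$ for $\beta\in H_p$, and so
$\|P_p\beta\|\le C\|\beta\|${\rm;}
\item[(ii)] $P_p\beta\in V_p$ and $\cE(P_p\beta)\le CN(\beta)$ for
$\beta\in W_p$.
\end{itemize}
\end{lemma}

\begin{proof}
Spaces of negative degree are zero by convention. For $p=0$ we have $T=0$, and
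we take $K_0=0$. Let $p\ge1$, and assume the lemma in lower degrees.

\emph{Definition of $K_p$.} For $\beta\in H_p$ and $\gamma\in W_{p-1}$, put
\[
Q(\beta,\gamma)=c_p\int\{\beta,DP_{p-1}\gamma\}\wedge\Omega_q .
\]
We have $D'P_{p-1}\gamma=D'\gamma$, and
$\{\beta,\dbar P_{p-1}\gamma\}\wedge\omega_q=0$ for bidegree reasons. By (ii)
in degree $p-1$,
\[
Q(\beta,\gamma)=\langle\beta,D'\gamma\rangle_{L^2}
+O(\eps)\,\|\beta\|\,N(\gamma).
\]
So for small $\eps$ the bounded sesquilinear form
$Q(D'\gamma_0,\gamma)+\kappa\langle\gamma_0,\gamma\rangle_{L^2}$ is coercive
on $W_{p-1}$. By the Lax-Milgram theorem, there is a unique
$\gamma_0=K_p\beta$ such that $\wh\beta=\beta+D'\gamma_0$ satisfies
\begin{equation}\label{LM}
Q(\wh\beta,\gamma)=-\kappa\langle\gamma_0,\gamma\rangle_{L^2}
\qquad\text{for all }\gamma\in W_{p-1},
\end{equation}
and $N(\gamma_0)\le C\|\beta\|$. This proves (i).

From now on let $\beta\in W_p$. Then $D'\wh\beta=D'\beta$ and
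$N(\wh\beta)\le CN(\beta)$. Let $\gamma$ be a test form of type $(p-1,0)$, and
put
\[
g=P_{p-1}\gamma\in V_{p-1},\qquad \eta=P_{p-2}K_{p-1}\gamma\in V_{p-2}.
\]
By the induction hypothesis,
\begin{equation}\label{split}
\gamma=g-D'\eta,\qquad\|g\|\le C\|\gamma\|,\qquad
\cE(\eta)\le CN(K_{p-1}\gamma)\le C\|\gamma\| .
\end{equation}

\emph{Regularity of $\wh\beta$.} Equation \eqref{LM} reads
\[
c_p\int\{\wh\beta,D'\gamma\}\wedge G
=-c_p\int\{\wh\beta,\dbar g\}\wedge G'
-\kappa\langle\gamma_0,\gamma\rangle_{L^2}.
\]
After integration by parts, the integral on the right is
$\pm\int\{D'(\wh\beta\wedge G'),g\}$. We have $D'(\wh\beta\wedge G')\in L^2$,
because $G'$ and $dG'$ are bounded. By \eqref{split}, the left hand side is
therefore continuous in $\gamma$ for the $L^2$ norm. This means that
$\dbar(\wh\beta\wedge G)\in L^2$. As $dG$ is bounded, we get
$T\wh\beta\in L^2$, and hence $\wh\beta\in V_p$. The bound on $d\omega$ is
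used only for this qualitative conclusion.

\emph{Estimate of $T\wh\beta$.} By bidegree and \eqref{split},
\[
\int\{T\wh\beta,\gamma\}=\int\{\dbar\wh\beta,\gamma\}\wedge\Omega_q
=-I_1+I_2-I_3+I_4,
\]
where
\begin{alignat*}{2}
I_1&=\int\{D'\wh\beta,\gamma\}\wedge\Omega_q,\qquad&
I_2&=\int\{D\wh\beta,g\}\wedge\Omega_q,\\
I_3&=\int\{D\wh\beta,D\eta\}\wedge\Omega_q,\qquad&
I_4&=\int\{D\wh\beta,\dbar\eta\}\wedge\Omega_q .
\end{alignat*}
Clearly $|I_1|\le CN(\beta)\|\gamma\|$. By \eqref{stokes1}, \eqref{LM} and
(i),
\[
|I_2|=\kappa\,|\langle\gamma_0,\gamma\rangle_{L^2}|
\le C\sqrt\kappa\,\|\beta\|\,\|\gamma\|\le CN(\beta)\|\gamma\| .
\]
By \eqref{stokes2},
\[
|I_3|=\Big|\int(\Gamma-\kappa\omega)\wedge\{\wh\beta,\eta\}\wedge\Omega_q\Big|.
\]
The form $(\Gamma-\kappa\omega)\wedge\{\wh\beta,\eta\}$ has type $(p+1,p-1)$,
and its norm is at most
$C(|\wh\beta|_\Gamma|\eta|_\Gamma+\kappa|\wh\beta||\eta|)$. The form
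$\{D\wh\beta,\dbar\eta\}$ has components of types $(p+2,p-2)$ and $(p+1,p-1)$.
All these types are killed by $\omega_q$. So only
$\Omega_q-\omega_q=O(\eps)$ contributes, and
\[
|I_3|+|I_4|\le C\eps\,\cE(\wh\beta)\,\cE(\eta)
\le C\eps\,\cE(\wh\beta)\,\|\gamma\| .
\]
Taking the supremum over $\gamma$, we find
$\|T\wh\beta\|\le CN(\beta)+C\eps\,\cE(\wh\beta)$. We insert this in
\eqref{bochner}. Since $\cE(\wh\beta)$ is already known to be finite, the last
term can be absorbed for small $\eps$. This proves (ii).
\end{proof}

We define $\eps_n$ so that Lemma~\ref{proj} holds for $\eps=2\eps_n$.

\subsection*{The case $q=1$}
Now $\sigma$ is only bounded. We may assume $n\ge2$, since $\sigma=0$ when
$n=1$. We use sums $f=\sum f_r$ of $L$-valued $(r,0)$-forms in which all
degrees $r$ have the same parity. Working with forms of mixed degree and the
factor $e^\sigma$ is suggested by Cavalcanti's Hodge theory of pluriclosed
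manifolds \cite{Cav12}. Put
\[
\xi(f)=e^\sigma\dbar(e^{-\sigma}f)=\dbar f+\partial\omega\wedge f,\qquad
\cD f=D'f+\Lambda\xi(f).
\]
Then $e^\sigma D(e^{-\sigma}f)=D'f+\xi(f)$. Moreover
$\{\alpha,\alpha'\}\wedge e^\Omega
=\{e^\sigma\alpha,e^\sigma\alpha'\}\wedge e^\omega$
for any forms $\alpha$, $\alpha'$.

Apply \eqref{stokes1} and \eqref{stokes2} to forms of the type $e^{-\sigma}f$,
sum over all degrees, and use \eqref{HR}. The first formula shows that, on
forms of a given parity, $\cD$ equals its formal adjoint up to a constant of
modulus one. The second gives
\[
\|\cD f\|^2-\|\xi(f)\|^2=\|f\|_\Gamma^2-\kappa\sum(n-r)\|f_r\|^2 .
\]
Thus, for test forms,
\begin{equation}\label{dirac}
\|\xi(f)\|^2+\|f\|_\Gamma^2\le\|\cD f\|^2+n\kappa\|f\|^2 .
\end{equation}

Let $g=g_{n-2}+g_{n-4}+\cdots$ be a test form. Write $\xi(g)=\xi_n+\xi'$ and
$\cD g=z+z'$, where $\xi_n$ is the component of type $(n,1)$ and $z$ is the
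component of type $(n-1,0)$. Then
\[
z=D'g_{n-2}+\Lambda\xi_n .
\]
Since $\Lambda$ is an isometry on $(n,1)$-forms,
$\|\xi_n\|=\|z-D'g_{n-2}\|$. The term $\|z\|^2$ therefore cancels in
\eqref{dirac}, which leaves
\[
\|D'g_{n-2}\|^2+\|\xi'\|^2\le
2\operatorname{Re}\langle z,D'g_{n-2}\rangle_{L^2}+\|z'\|^2+n\kappa\|g\|^2 .
\]
If $\Pi$ is the orthogonal projection onto $\overline{D'W_{n-2}}$, it follows
that
\begin{equation}\label{low}
\|D'g_{n-2}\|+\|\xi'\|\le C\big(\|\Pi z\|+\|z'\|+\sqrt\kappa\,\|g\|\big).
\end{equation}

Let $w$ be the $(n,0)$-component of $e^{-\sigma}g$, so that
$\|w\|\le C\|g\|$. The identity $e^{-\sigma}\xi(g)=\dbar(e^{-\sigma}g)$ gives
$|\xi_n-\dbar w|\le C|\xi'|$. Let $\beta$ be a test form of type $(n-1,0)$. By
\eqref{HR} and integration by parts,
$|\langle\Lambda\dbar w,\beta\rangle_{L^2}|\le\|w\|\,\|D'\beta\|$. Together
with \eqref{low}, this yields
\[
|\langle z,\beta\rangle_{L^2}|\le
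C\|\beta\|\big(\|\Pi z\|+\|z'\|\big)+CN(\beta)\|g\| .
\]
By the Hahn-Banach theorem, there is a form
$f=\wh\beta+f_{n-3}+f_{n-5}+\cdots$ with
$\wh\beta\in\beta+\overline{D'W_{n-2}}$ and $\|f\|\le C\|\beta\|$, such that
\[
|\langle\cD g,f\rangle_{L^2}|\le CN(\beta)\|g\|
\]
for all $g$ as above. Hence the components of $\cD f$ of degree less than $n$
have $L^2$ norm at most $CN(\beta)$. The component of degree $n$ is
$D'\wh\beta=D'\beta$. Therefore $\|\cD f\|\le CN(\beta)$.

Finally, approximate $f$ by test forms in the graph norm of $\cD$. By
\eqref{dirac}, their components of degree $n-1$ converge to $\wh\beta$ for the
norm $N+\|\cdot\|_\Gamma$, and
\[
\|\wh\beta\|_\Gamma^2\le\|\cD f\|^2+n\kappa\|f\|^2\le CN(\beta)^2 .
\]
This is $(*)$, and the proof of Proposition~\ref{L2} is complete.\qed

\section{Construction of pinched forms near a fibre}\label{sec-forms}

Fix a hermitian metric $\omega_X$ on $X$. We work in a relatively compact
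neighbourhood of $F$, which we shrink when necessary.

We first recall a standard fact. Let $V\subset F$ be an analytic subset of
pure dimension. By Hironaka's theorem, there is a finite composition $\mu$ of
blow-ups with smooth centres lying over $V_{\rm sing}$, such that the strict
transform $\wt V$ is smooth. A suitable positive combination of the logarithms
of the norms of the exceptional sections defines a function $\ell$, smooth
outside $V_{\rm sing}$ and tending to $-\infty$ along it, such that
\begin{equation}\label{exc}
\mu^*(\omega_X+dd^c\ell)\ge\wt\omega
\end{equation}
for some hermitian metric $\wt\omega$ on the blown-up manifold; see
\cite[Lemma 3.5]{DP04}.

This justifies the examples given in the introduction. A K\"ahler form
$\omega_F$ on a reduced space $F$ is given by smooth strictly psh potentials
which differ by real parts of holomorphic functions. It defines a class in
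$H^2(F,\mathbb R)$. By \eqref{exc}, for small $c>0$ the current
$\mu^*(\omega_F+c\,dd^c\ell)$ is a K\"ahler current on $\wt V$ in the
pull-back of that class. The argument uses only a K\"ahler form on one
irreducible component containing $V$.

\begin{proof}[Proof of Proposition~\ref{forms}]
At each point, the $\eps$-pinched forms make up an open convex cone. This cone
is stable under adding semi-positive $(1,1)$-forms and under restriction to
complex subspaces. Furthermore, if $\Omega$ is $\eps$-pinched and $e$ is a
real $2$-form whose norm for $\Omega^{1,1}$ is small enough in terms of $\eps$
and $n$, then $\Omega+e$ is $2\eps$-pinched.

The class $a$ extends to a neighbourhood of $F$, where it is represented by a
closed real $2$-form $\Xi$. We prove the following claim.

\smallskip
\emph{For every analytic subset $A\subset F$ and every $\eps>0$, there is a
smooth real $1$-form $\eta$ such that $\Xi+d\eta$ is $\eps$-pinched, as a form
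on $X$, at every point of $A$.}
\smallskip

The case $A=F$ gives the proposition. We argue by induction on $\dim A$, along
the lines of the gluing argument of \cite[Proposition 3.3]{DP04}. No
$\partial\dbar$-lemma is available, so we glue $1$-forms instead of
potentials. When $A$ is finite, the claim follows from the Poincar\'e lemma.

\setcounter{step}{0}
\begin{step}[The two forms to be glued]
Let $V$ be the union of the components of $A$ of maximal dimension, and take
$\mu$, $\wt V$, $\ell$ as above. By assumption there is a K\"ahler current
\[
\mathcal T=\mu^*\Xi+d\wt\eta+dd^c\phi\qquad\text{on }\wt V,
\]
with $\wt\eta$ smooth and $\phi$ quasi-psh. By Demailly's regularization
theorem \cite[Theorem 3.2]{DP04}, we may assume that $\phi$ is smooth outside
a nowhere dense analytic set $P$ and tends to $-\infty$ along $P$.

Let $Z$ be the union of $A_{\rm sing}$, of $\mu(P)$ and of the components of
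$A$ of smaller dimension. Then $\dim Z<\dim A$, and we identify the manifold
$A\setminus Z$ with $\wt V\setminus\mu^{-1}(Z)$. Add to $\phi$ a small
multiple of a quasi-psh function with logarithmic poles along
$\wt V\cap\mu^{-1}(Z)$. Then $\mathcal T$ is still a K\"ahler current, and
$-\phi$ is a smooth exhaustion function of $A\setminus Z$.

By induction, there is a form $\Omega'=\Xi+d\eta'$ which is $\eps$-pinched on
a compact neighbourhood $W$ of $Z$ in $X$. Fix $c>0$ so small that
$\Omega'-c\,\omega_X$ is $\eps$-pinched on $W$ and
$\mathcal T-c\,\omega_X>0$ on $A\setminus Z$. Fix $t_0$ such that
$\{\phi\le t_0\}\subset W$. The $1$-form $\lambda=\wt\eta-\mu^*\eta'$ is
smooth on $\wt V$, hence bounded for $\wt\omega$.
\end{step}

\begin{step}[Gluing along $A$]
Let $\chi:\mathbb R\to[0,1]$ be smooth and non decreasing, equal to $0$ near
$-\infty$ and to $1$ on $[t_0,+\infty[$. We can make $\sup\chi'$ as small as
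we wish. Let $\ell_R$ be a regularized maximum of $\ell$ and $-R$, where $R$
is so large that $\ell_R=\ell$ near the compact support of $\chi(\phi)$. Then
$\ell_R$ is smooth and $\omega_X+dd^c\ell_R\ge0$.

The form $\chi(\phi)(\lambda+d^c\phi)$ has compact support in $A\setminus Z$.
Extend it to a smooth $1$-form $\eta''$ on $X$ which vanishes near $Z$, and
put
\[
\Omega=\Xi+d(\eta'+c\,d^c\ell_R+\eta'').
\]
Near $Z$ we have
$\Omega=(\Omega'-c\,\omega_X)+c(\omega_X+dd^c\ell_R)$, which is
$\eps$-pinched. Writing $\chi$, $\chi'$ for $\chi(\phi)$, $\chi'(\phi)$, the
restriction of $\Omega$ to $A\setminus Z$ is
\begin{multline*}
(1-\chi)(\Omega'-c\,\omega_X)+\chi\,(\mathcal T-c\,\omega_X)\\
+c(\omega_X+dd^c\ell_R)+\chi'\,d\phi\wedge d^c\phi+\chi'\,d\phi\wedge\lambda .
\end{multline*}
The sum of the first four terms is $\eps$-pinched. Where $\chi'\ne0$, its
$(1,1)$-part dominates $\gamma=c\,\wt\omega+\chi'\,d\phi\wedge d^c\phi$, by
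\eqref{exc}. The last term satisfies
\[
|\chi'\,d\phi\wedge\lambda|_\gamma
\le C_n\sqrt{\chi'/c}\;\sup|\lambda|_{\wt\omega}.
\]
So if $\sup\chi'$ is small enough, the restriction of $\Omega$ to
$A\setminus Z$ is $2\eps$-pinched.
\end{step}

\begin{step}[The normal directions]
Choose a compact set $K\subset A\setminus Z$ such that $\Omega$ is
$\eps$-pinched, as a form on $X$, at the points of $A\setminus K$. Cover $K$
by finitely many charts, disjoint from $Z$, in which $A$ is the zero set of a
holomorphic submersion $f_j$. Let $\rho_j\ge0$ be cut-off functions in these
charts with $\sum\rho_j>0$ on $K$, and put $r=\sum\rho_j|f_j|^2$. Then
$dd^cr\ge0$ at all points of $A$, and on $K$ its kernel is the tangent space
of $A$.

Consider $\Omega+b\,dd^cr$ on $K$, in frames consisting of vectors tangent to
$A$ and of normal vectors multiplied by $b^{-1/2}$. As $b\to+\infty$, it
converges uniformly to the direct sum of $\Omega|_A$ and a positive
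$(1,1)$-form on the normal space. This direct sum is $2\eps$-pinched. Hence,
for large $b$, the form $\Omega+b\,dd^cr$ is $2\eps$-pinched at every point of
$A$.
\end{step}

Since $\eps$ is arbitrary, the claim follows.
\end{proof}

\begin{remark}\label{modif}
In Theorem~\ref{relative}\,(a), it suffices that $\mu^{-1}(F)$ be
cohomologically K\"ahler for some proper modification $\mu:X'\to X$ with $X'$
smooth. Indeed, the fibres of $\mu$ over $F$ are then cohomologically
K\"ahler. By Corollary~\ref{torsion}, the sheaf
$K_{X'}\otimes\mu^*E\otimes\cI(\mu^*(he^{-\psi}))$ has no higher direct images
under $\mu$ near $F$, and its direct image is
$K_X\otimes E\otimes\cI(he^{-\psi})$. Injectivity for $\pi\circ\mu$ therefore
implies injectivity for $\pi$, as in \cite[\S3]{CDM17}.
\end{remark}

\begin{remark}
Two stronger statements are not proved here. The first is
Theorem~\ref{relative}\,(c) for $q\ge2$; our proof of Lemma~\ref{proj} needs
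the pinching. For compact $X$ this would follow from the conjecture of Streets
and Tian \cite{ST10} that a compact tamed complex manifold is K\"ahler, for
which see the recent preprint \cite{Ver26}. The second is Theorem~\ref{main}
when the fibres are only assumed to lie in Fujiki's class $\mathcal C$.
Remark~\ref{modif} covers this case when $X$ is compact, but we do not know
the answer in general.
\end{remark}

\end{document}
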